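\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}. {\it #2}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\sect}[1]{\bigskip{\bf #1}.}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\wt}{\operatorname{wt}}
\begin{document}
\title{Completeness of the Noncommutative Vieta Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The factorizations of a noncommutative polynomial can be studied in two
ways. One may write their linear factors as rational functions of the roots
and compute in a free skew-field. Or one may regard the factors as abstract
generators, impose only the Vieta formulas, and never divide. The first
approach goes back to [9] and the second to [11]. We prove that they produce
the same polynomial identities.

Let $x_1,\dots,x_n$ be generic solutions of an equation
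\begin{equation}\label{eq}
x^n+a_1x^{n-1}+\dots+a_n=0 .
\end{equation}
Put $[n]=\{1,\dots,n\}$. To a subset $A\subset[n]$ and an index $i\notin A$
one attaches a Vandermonde quasideterminant $v_{A,i}$ (see section 1) and the
{\it pseudo-root}
\[
x_{A,i}=v_{A,i}\,x_i\,v_{A,i}^{-1}.
\]
Extending the trace and determinant formulas of Fuchs and Schwarz [7], Gelfand
and Retakh [9] obtained

\stmt{Theorem 1}{For any ordering $i_1,\dots,i_n$ of $[n]$ put
$y_m=x_{\{i_1,\dots,i_{m-1}\},\,i_m}$. Then for $j=1,\dots,n$}
\begin{equation}\label{vieta}
a_j=(-1)^j\sum_{m_1<\dots<m_j}y_{m_j}\cdots y_{m_1}.
\end{equation}

So the right-hand sides of (\ref{vieta}) are the same for all $n!$ orderings.
This is a system of polynomial relations among the $n2^{n-1}$ pseudo-roots,
and Theorem 1 does not say whether there are others.

Gelfand, Retakh and Wilson [11] introduced the algebra $Q_n$ defined by these
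relations alone. They found a basis of $Q_n$ and a homomorphism of $Q_n$ to
the free skew-field generated by $x_1,\dots,x_n$. The Hilbert series of $Q_n$
was computed in [8], its Koszulity was proved in [13], [16], and the action of
the symmetric group on it was described in [4]. These results concern the
abstract algebra. In the introduction to [8], I.~Gelfand, S.~Gelfand, Retakh,
Serconek and Wilson conjectured that the homomorphism is an embedding. The
closest result known to us inside the free skew-field is Wilson's theorem
[17], conjectured in [9]. It deals with one fixed ordering and says that a
polynomial in $y_1,\dots,y_n$ which is symmetric in the $x_i$ is a polynomial
in $a_1,\dots,a_n$.

Our main result proves the conjecture of [8] for all $n$ and all ground fields.

\stmt{Theorem 2}{Let $x_1,\dots,x_n$ generate a free skew-field $F$ over a
field $k$. A polynomial in the pseudo-roots $x_{A,i}$ is zero in $F$ if and
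only if it belongs to the ideal generated by the differences of the right-hand
sides of {\rm(\ref{vieta})} for different orderings. That is, the homomorphism
$Q_n\to F$ is injective.}

In particular, $Q_n$ has no zero divisors, and polynomials in the pseudo-roots
have an explicit normal form (section 2). An identity of degree $d$ can be
tested on bidiagonal matrices of order linear in $d$, and it then holds over
every ring, with no genericity assumption (section 6). We also find a basis
of the symmetric polynomials in the pseudo-roots of all orderings together,
which contains Wilson's theorem as a special case (section 7). The analogue
of Theorem 2 for differential operators is proved in section 8.

The proof uses the basis theorem of [11] and the expansion of pseudo-roots
in power series. We study these series by means of the operators which erase
the last letter of a word. Such operators are familiar from Fox's calculus
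[6] and from the theory of rational series [1]. The idea of locating the
kernel of a localization in a torsion module comes from [2], [15], and
composition factors are used to describe singularities of rational functions
in [12], [14]. The new steps are a cancellation property of $Q_n$ (section 4)
and the determination of the composition factors attached to the Vandermonde
matrices (section 5).

\sect{1} We begin with notation and some known facts. Rings are associative
and have a unit. The variable $t$ is central, and ``divisible'' always means
divisible on the right. Thus $\sum b_pt^p$ is divisible by $t-x$ exactly when
$\sum b_px^p=0$. We write $A\cup i$ and $A\setminus i$ without braces.

\head{Definition} {\it A Vieta system in a ring is a family of elements
$z_{A,i}$, where $A\subset[n]$ and $i\in[n]\setminus A$, such that
\begin{equation}\label{rel}
(t-z_{A\cup i,j})(t-z_{A,i})=(t-z_{A\cup j,i})(t-z_{A,j})
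\end{equation}
for all distinct $i,j\notin A$. The $k$-algebra generated by symbols $z_{A,i}$
subject to {\rm(\ref{rel})} is denoted by $Q_n$.}

\medskip
Put $z_i=z_{\emptyset,i}$. By (\ref{rel}), for $A=\{i_1,\dots,i_m\}$ the
polynomial
\[
P_A(t)=(t-z_{\{i_1,\dots,i_{m-1}\},i_m})\cdots(t-z_{\{i_1\},i_2})(t-z_{i_1})
=\sum_{j=0}^m(-1)^j\Lambda_j(A)\,t^{m-j}
\]
depends only on the set $A$. Conversely, if the product for $A=[n]$ is the
same for all orderings, we recover (\ref{rel}) by comparing two orderings
which differ by an adjacent transposition and cancelling the common monic
factors. So $Q_n$ is indeed defined by the relations named in Theorem 2.

If $B\subset A$, then $P_B$ divides $P_A$. Any family of monic polynomials
$P_A$ of degrees $|A|$ with this property comes from a unique Vieta system,
given by $P_{A\cup i}=(t-z_{A,i})P_A$. Note that
$z_{A,i}=\Lambda_1(A\cup i)-\Lambda_1(A)$, where $\Lambda_1(\emptyset)=0$.
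The algebra $Q_n$ is graded, with $\deg z_{A,i}=1$ and $\deg\Lambda_j(A)=j$.

We call elements $x_1,\dots,x_n$ of a ring {\it generic} if all the
Vandermonde matrices $V_A=(x_i^p)_{0\le p<|A|,\ i\in A}$ are invertible. For
$i\notin A$ and $m=|A|$, let
\[
v_{A,i}=x_i^m-(x_j^m)_{j\in A}\;V_A^{-1}\;(1,x_i,\dots,x_i^{m-1})^T .
\]
This quasideterminant is the Schur complement of $V_A$ in $V_{A\cup i}$, so it
is invertible. We need Theorem 1 in the following form, valid over any ring.

\stmt{Lemma 1}{If $x_1,\dots,x_n$ are generic, there is exactly one Vieta
system with $z_i=x_i$. It consists of the pseudo-roots $x_{A,i}$, and it lies
in the subring generated by the $x_i$ and the entries of the matrices
$V_A^{-1}$.}

{\it Proof.} Since $V_A$ is invertible, there is a unique monic polynomial
$P_A$ of degree $|A|$ divisible by $t-x_i$ for all $i\in A$. Its coefficients
lie in the indicated subring. If $B\subset A$, the remainder of $P_A$ modulo
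$P_B$ has degree less than $|B|$ and is divisible by $t-x_i$ for all $i\in B$.
Hence it is zero. This proves existence and uniqueness. Substituting $x_i$ on
the right in $P_{A\cup i}=P_At-z_{A,i}P_A$ gives
$v_{A,i}x_i=z_{A,i}v_{A,i}$. \qed

A free skew-field $F$ is the universal field of fractions of a free algebra
$K$. We use its specialization property ([2], Chapter 7) in the following form.

\medskip\noindent
(S) {\it Let $\varphi:K\to R$ be a homomorphism to a subring $R$ of a
skew-field, and suppose that certain square matrices over $K$ become
invertible over $R$. Then they are invertible over $F$, and $\varphi$ extends
to a homomorphism $K'\to R$, where $K'\subset F$ is generated by $K$ and the
entries of their inverses.}

\medskip
By the Malcev--Neumann construction, a ring of noncommutative power series
over a field is a subring of a skew-field, so it may serve as $R$.

\sect{2} Let us describe the normal form. A {\it letter} is a pair $(A,j)$
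with $A\subset[n]$ and $1\le j\le|A|$. Its {\it degree} is $j$ and its
{\it weight} is
\[
\wt(A,j)=|A|+(|A|-1)+\dots+(|A|-j+1).
\]
Degree and weight are extended additively to words. The word
$(A_1,j_1)\cdots(A_s,j_s)$ stands for the product
$\Lambda_{j_1}(A_1)\cdots\Lambda_{j_s}(A_s)$.

\head{Definition} {\it Consecutive letters $(A,j)(B,l)$ are linked if
$B\subset A$ and $|B|=|A|-j$. To merge them is to replace them by $(A,j+l)$.
A word is admissible if it contains no linked letters.}

\medskip
Merging preserves degree and weight. For a family $\mathcal F$ of nonempty
subsets of $[n]$, let $Q(\mathcal F)$ be the algebra, over $k$ or over
$\mathbb Z$, generated by the coefficients of monic polynomials $P_A$ of
degrees $|A|$, $A\in\mathcal F$. Its relations say that $P_B$ divides $P_A$
whenever $B\subset A$ and $A,B\in\mathcal F$. The family of all nonempty
subsets gives $Q_n$.

\stmt{Lemma 2}{In $Q(\mathcal F)$, merging two linked letters changes a word
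by an integer combination of words of the same degree and smaller weight.
Every word is an integer combination of admissible words of the same degree
and no greater weight.}

{\it Proof.} Let $B\subset A$ and $j=|A|-|B|\ge1$. Write
$P_A=\bigl(\sum_{a=0}^j(-1)^ac_at^{j-a}\bigr)P_B$ with $c_0=1$. Then
\begin{equation}\label{prod}
\Lambda_p(A)=\sum_{a+b=p}c_a\Lambda_b(B),\qquad 0\le a\le j,\quad 0\le b\le|B|.
\end{equation}
If $a<j$ and $b\ge1$, then $\wt(A,a)+\wt(B,b)<\wt(A,a+b)$, because
$|B|<|A|-a$. Using (\ref{prod}) for $p=1,\dots,j$ in turn, we see that
$c_p-\Lambda_p(A)$ is a combination of words of degree $p$ and weight less than
$\wt(A,p)$. Now (\ref{prod}) with $p=j+l$ gives the first assertion. The
second follows by induction on weight and, for fixed weight, on length. \qed

The basis theorem of [11] (Theorem 1.3.3) reads as follows. In an admissible
word replace each letter $(A,j)$ by
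$\Lambda_1(A^0)\Lambda_1(A^1)\cdots\Lambda_1(A^{j-1})$, where $A^s$ is $A$
with its $s$ largest elements deleted. The resulting products form a basis of
$Q_n$. Hence the dimension of each homogeneous component of $Q_n$ is the number
of admissible words of that degree. Together with Lemma 2 this shows that
{\it the admissible words themselves form a basis of $Q_n$}, a form of the
theorem which is due to [10].

Now suppose that $k$ contains distinct elements $\lambda_1,\dots,\lambda_n$,
and let $S=k\langle\!\langle\xi_1,\dots,\xi_n\rangle\!\rangle$ be the ring of
noncommutative power series. The elements $\lambda_i+\xi_i$ are generic,
since the constant terms of their Vandermonde matrices are invertible. By
Lemma 1 there is a homomorphism
\[
\alpha:Q_n\to S,\qquad \alpha(z_i)=\lambda_i+\xi_i .
\]

\stmt{Theorem 3}{For any distinct $\lambda_1,\dots,\lambda_n$ the homomorphism
$\alpha$ is injective.}

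The proof occupies sections 4 and 5.

\medskip
{\it Proof of Theorem 2.} Choose an extension $k'$ of $k$ with $n$ distinct
elements $\lambda_i$, and form $S$ and $\alpha$ over $k'$. Apply (S) to the
map $k\langle x_1,\dots,x_n\rangle\to S$, $x_i\mapsto\lambda_i+\xi_i$, and to
the matrices $V_A$. We find that the $x_i$ are generic in $F$. By Lemma 1 the
homomorphism $Q_n\to F$ exists and takes values in $K'$. By the uniqueness in
that lemma, the composition $Q_n\to K'\to S$ coincides with
$Q_n\subset Q_n\otimes_kk'\stackrel{\alpha}{\to}S$. The latter map is
injective by Theorem 3. \qed

\stmt{Corollary}{For any family $\mathcal F$, consider the subalgebra of $F$
generated by the coefficients of the $P_A$, $A\in\mathcal F$. The admissible
words whose sets belong to $\mathcal F$ form a basis of it, and it is
isomorphic to $Q(\mathcal F)$. If no member of $\mathcal F$ contains another,
these coefficients are free generators.}

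Indeed, the words in question span $Q(\mathcal F)$ by Lemma 2, and they are
independent in $F$ by Theorem 2.

\sect{3} Here is what Theorem 2 says in low degrees.

\head{Example} For $n=2$ put $w=z_2-z_1$, $x=z_2$ and $x'=z_{\{1\},2}$. The
relations (\ref{rel}) become $z_{\{2\},1}=x'-w$ and $x'w=wx$. So every
polynomial relation among $x$, $w$ and $wxw^{-1}$ in $F$ follows from the
obvious one.

\head{Example} For $n=3$ there are twelve pseudo-roots. The products of $d$
of them span a subspace of $F$ whose dimension is the coefficient of $\tau^d$
in
\[
(1-7\tau+5\tau^2-\tau^3)^{-1}=1+7\tau+44\tau^2+274\tau^3+\cdots
\]
(see formula (\ref{hilb}) below). The six coefficients of the quadratic
polynomials $P_{\{1,2\}}$, $P_{\{1,3\}}$, $P_{\{2,3\}}$ generate a free
algebra, although any two of these polynomials have a common root.

\sect{4} The differences of pseudo-roots are invertible in $F$. We show that
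they can at least be cancelled in $Q_n$.

\stmt{Lemma 3}{Let $C\ne C'$ be subsets of $[n]$ with $|C|=|C'|$. If
$f\in Q_n$ and $(\Lambda_1(C)-\Lambda_1(C'))f=0$, then $f=0$.}

{\it Proof.} Let $u=(B_1,l_1)\cdots(B_s,l_s)$ be an admissible word. In the
word $(C,1)u$ merge the first two letters for as long as they are linked. The
result is an admissible word
\[
C*u=(C,\,1+l_1+\dots+l_h)(B_{h+1},l_{h+1})\cdots(B_s,l_s),
\]
where $h=h_C(u)\ge0$ is the number of mergers. By Lemma 2, the product
$\Lambda_1(C)u$ equals $C*u$ plus admissible words of smaller weight.

Suppose $f\ne0$. Expand $f$ in admissible words, and let $\sum_{u\in T}c_uu$
be its part of greatest weight, with all $c_u\ne0$. Then
$\sum c_u\,C*u=\sum c_u\,C'*u$. The words on the two sides begin with
different sets, so both sums are zero. Hence for every $u\in T$ there is
another $u'\in T$ with $C*u'=C*u$, and likewise for $C'$.

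If $h_C(u)=0$, then $C*u$ begins with $(C,1)$ and arises from no word but $u$.
So $h_C(u)\ge1$, and similarly $h_{C'}(u)\ge1$, for all $u\in T$. Therefore
every word of $T$ begins with the set $B_1=C\cap C'$, and $|B_1|=|C|-1$.

Choose $u\in T$ with $l_1$ as small as possible. If $h_C(u)$ and $h_{C'}(u)$
were both at least 2, we would have $B_2\subset C\cap C'=B_1$ and
$|B_2|=|B_1|-l_1$, contrary to admissibility. So we may assume $h_C(u)=1$.
Let $u'=(B_1,l'_1)(B'_2,l'_2)\cdots$ be a word of $T$ with $C*u'=C*u$, and put
$h=h_C(u')$. Then $l'_1+\dots+l'_h=l_1$. Since $l'_1\ge l_1$, this forces
$h=1$ and $u'=u$, a contradiction. \qed

\stmt{Lemma 4}{If $\beta\in Q_n[t]$ is divisible by $t-z_i$ for all $i\in A$,
then $\beta$ is divisible by $P_A$. In particular, if also $\deg\beta<|A|$,
then $\beta=0$.}

{\it Proof.} The rule $\theta(z_{B,i})=z_{[n]\setminus(B\cup i),\,i}$ preserves
the relations (\ref{rel}) when the order of factors is reversed. So it defines
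an anti-automorphism of $Q_n$, as observed in [11]. For distinct $i,j\notin B$
and $E=[n]\setminus B$ we have
\[
\theta(z_{B,i}-z_{B,j})=\Lambda_1(E\setminus j)-\Lambda_1(E\setminus i).
\]
By Lemma 3, the equality $c\,(z_{B,i}-z_{B,j})=0$ implies $c=0$.

We use induction on $|A|$, the case $|A|\le1$ being trivial. Write
$A=B\cup i\cup j$ with distinct $i,j\notin B$. The polynomials $\beta$ and
$P_A$ are both divisible by $P_{B\cup i}$ and by $P_{B\cup j}$. Hence so is the
remainder $\rho$ of $\beta$ modulo $P_A$. As $\deg\rho\le|B|+1$, there are
$c,c'\in Q_n$ with
\[
\rho=c\,(t-z_{B,i})P_B=c'(t-z_{B,j})P_B .
\]
Cancelling the monic factor $P_B$ gives $c=c'$ and $c\,(z_{B,i}-z_{B,j})=0$.
So $c=0$ and $\rho=0$. \qed

\sect{5} We turn to the proof of Theorem 3. Put $\eta_i=z_i-\lambda_i\in Q_n$,
so that $\alpha(\eta_i)=\xi_i$. First we choose generators of $Q_n$ which are
adapted to the point $(\lambda_1,\dots,\lambda_n)$.

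Fix $A$ with $m=|A|\ge2$; we often omit it from the notation. For $j\in A$
write $P_A=U_j(t)(t-z_j)$, where $U_j$ is monic of degree $m-1$. For
$i\in A\setminus j$ set
\[
e_{ji}=U_j(\lambda_i),\qquad
L_{ji}(t)=\prod_{s\in A\setminus\{i,j\}}\frac{t-\lambda_s}{\lambda_i-\lambda_s}.
\]
By Lagrange interpolation,
\begin{equation}\label{lagr}
U_j(t)=\prod_{s\in A\setminus j}(t-\lambda_s)+\sum_{i\in A\setminus j}L_{ji}(t)\,e_{ji}.
\end{equation}
In particular $U_j(\lambda_j)=\kappa_j+g_j$, where $\kappa_j\in k$ and
$g_j=\sum_iL_{ji}(\lambda_j)e_{ji}$. All the scalars $L_{ji}(\lambda_j)$ are
nonzero. Computing $P_A(\lambda_i)$ from the factorizations $U_j(t)(t-z_j)$
and $U_i(t)(t-z_i)$, we obtain
\begin{equation}\label{fox}
(\lambda_i-\lambda_j)\,e_{ji}=e_{ji}\,\eta_j-(\kappa_i+g_i)\,\eta_i .
\end{equation}

Let $\mathcal U$ be the free $k$-algebra on symbols $X_i$ and $E_{ji}=E^A_{ji}$,
for all $A$ with $|A|\ge2$. Let $\mathcal U_d$ be the span of the monomials of
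length at most $d$, and let $\varepsilon(u)$ be the constant term of
$u\in\mathcal U$. Define a homomorphism $\pi:\mathcal U\to Q_n$ by
$\pi(X_i)=\eta_i$ and $\pi(E_{ji})=e_{ji}$. By (\ref{lagr}), every
$\Lambda_1(A)$ lies in $\pi(\mathcal U_1)$, and hence so does every $z_{A,i}$.
Thus {\it a polynomial of degree at most $d$ in the $z_{A,i}$ lies in
$\pi(\mathcal U_d)$}.

Put $G_j=\sum_iL_{ji}(\lambda_j)E_{ji}$. We define linear operators
$\Delta_1,\dots,\Delta_n$ on $\mathcal U$. On the generators set
\begin{equation}\label{delta}
\Delta_iX_i=1,\qquad
\Delta_jE_{ji}=\frac{E_{ji}}{\lambda_i-\lambda_j},\qquad
\Delta_iE_{ji}=-\frac{\kappa_i+G_i}{\lambda_i-\lambda_j},
\end{equation}
and let all other values be zero. Further, set $\Delta_l1=0$ and
$\Delta_l(us)=u\,\Delta_ls$ for a monomial $u$ and a generator $s$. Formula
(\ref{fox}) shows that
\begin{equation}\label{expand}
\pi(u)=\varepsilon(u)+\sum_{l=1}^n\pi(\Delta_lu)\,\eta_l
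\qquad\mbox{for all }u\in\mathcal U .
\end{equation}

By a {\it module} we mean a vector space with operators
$\Delta_1,\dots,\Delta_n$, and we call it {\it trivial} if they all vanish.
Each $\mathcal U_d$ is a finite-dimensional module. Let $M_A$ be the module
with basis $E^A_{ji}$ in which the operators are given by (\ref{delta}) with
$\kappa_i$ omitted. The module $\mathcal U_0$ is trivial. Since the operators
affect only the last generator of a monomial, each quotient
$\mathcal U_d/\mathcal U_{d-1}$ is a direct sum of trivial modules and copies
of the modules $M_A$.

\stmt{Lemma 5}{Every proper submodule of $M_A$ is trivial. Consequently, each
composition factor of $\mathcal U_d$ is trivial or is a quotient of some
$M_A$.}

{\it Proof.} For $j\in A$ let $M^j$ be the span of the $E_{ji}$,
$i\in A\setminus j$. The operator $\Delta_j$ maps $M_A$ into $M^j$. On $M^j$
it is diagonal in the basis $E_{ji}$, with distinct eigenvalues
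$(\lambda_i-\lambda_j)^{-1}$. For $j\notin A$ the operator $\Delta_j$ is zero
on $M_A$.

Let $W$ be a submodule with $\Delta_jW\ne0$. Then $W\cap M^j$ is nonzero and
stable under $\Delta_j$, so it contains some $E_{ji}$. Applying $\Delta_i$ we
get $G_i\in W$. All the coordinates of $G_i$ in the eigenbasis of $\Delta_i$
on $M^i$ are nonzero, so $M^i\subset W$. For each $l\in A\setminus i$ we now
apply $\Delta_l$ to $E_{il}$ and get $G_l\in W$, whence $M^l\subset W$. So
$W=M_A$.

Thus all factors of a composition series of $M_A$, except the top one, are
trivial. The second assertion follows from the Jordan--H\"older theorem. \qed

\stmt{Lemma 6}{Let $\phi:M_A\to Q_n$ be a linear map such that
$\phi(w)=\sum_l\phi(\Delta_lw)\,\eta_l$ for all $w\in M_A$. Then $\phi=0$.}

{\it Proof.} Put $b_{ji}=\phi(E_{ji})$ for $i\ne j$, and $b_{ii}=\phi(G_i)$.
For $w=E_{ji}$ the hypothesis reads
$(\lambda_i-\lambda_j)b_{ji}=b_{ji}\eta_j-b_{ii}\eta_i$. Therefore
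\begin{equation}\label{common}
b_{ji}(\lambda_i-z_j)=b_{ii}(\lambda_i-z_i)\qquad\mbox{for all }i,j\in A .
\end{equation}
The polynomial $\gamma_j(t)=\sum_{i\in A\setminus j}L_{ji}(t)\,b_{ji}$ has
degree at most $m-2$. It satisfies $\gamma_j(\lambda_i)=b_{ji}$ for all
$i\in A$; for $i=j$ this is the definition of $G_j$. The polynomials
$\gamma_j(t)(t-z_j)$, $j\in A$, have degree at most $m-1$, and by
(\ref{common}) they agree at the $m$ scalars $\lambda_i$. So they are all
equal to one polynomial $\beta$. It is divisible by $t-z_j$ for every
$j\in A$, and Lemma 4 gives $\beta=0$. Hence all $\gamma_j$ and all $b_{ji}$
are zero. \qed

{\it Proof of Theorem 3.} Fix $d$ and let
$W=\{u\in\mathcal U_d:\ \alpha\pi(u)=0\}$. It suffices to show that $\pi(W)=0$.
For $u\in W$, formula (\ref{expand}) gives
\[
0=\varepsilon(u)+\sum_l\alpha\pi(\Delta_lu)\,\xi_l .
\]
Since $S=k\oplus S\xi_1\oplus\dots\oplus S\xi_n$, we get $\varepsilon(u)=0$ and
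$\Delta_lu\in W$ for all $l$. So $W$ is a submodule of $\mathcal U_d$.

Take a composition series $0=W_0\subset W_1\subset\dots\subset W_r=W$, and
assume by induction that $\pi(W_{s-1})=0$. Then $\pi$ induces a linear map
$\bar\pi:W_s/W_{s-1}\to Q_n$, and by (\ref{expand})
\[
\bar\pi(w)=\sum_l\bar\pi(\Delta_lw)\,\eta_l .
\]
If $W_s/W_{s-1}$ is trivial, this says that $\bar\pi=0$. Otherwise Lemma 5
provides a surjection of modules $M_A\to W_s/W_{s-1}$. Its composition with
$\bar\pi$ is zero by Lemma 6, so again $\bar\pi=0$. Thus $\pi(W_s)=0$ for all
$s$. \qed

\sect{6} Fuchs and Schwarz [7] passed from matrices to arbitrary rings in order
to prove their formulas. The next theorem allows such a passage for every
polynomial identity among pseudo-roots.

\stmt{Theorem 4}{Let $f$ be a noncommutative polynomial of degree at most $d$
in the symbols $z_{A,i}$, with integer coefficients, and let $N=2^nn^4(d+1)$.
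Suppose that $f$ vanishes on the pseudo-roots of the rational $N\times N$
matrices $x_i=i\cdot I+Y_i$ for all matrices $Y_1,\dots,Y_n$ which have entries
$0$ or $1$ just above the diagonal and $0$ elsewhere. Then $f$ vanishes on
every Vieta system in every ring.}

{\it Proof.} Take $k=\mathbb Q$ and $\lambda_i=i$, and choose
$u\in\mathcal U_d$ with $\pi(u)=f$ in $Q_n$. By (\ref{expand}), the coefficient
of $\xi_{l_1}\cdots\xi_{l_p}$ in $\alpha(f)$ is
$\varepsilon(\Delta_{l_1}\cdots\Delta_{l_p}u)$.

Let $p<N$. Define $Y_i$ by placing $1$ in position $(s,s+1)$ for those
$s\le p$ with $l_s=i$. The substitution $\xi_i\mapsto Y_i$ is a homomorphism on
$S$. So the matrices $x_i$ are generic, and their pseudo-roots are the images
of the $\alpha(z_{A,i})$. The $(1,p+1)$ entry of the image of $\alpha(f)$ is
the coefficient of $\xi_{l_1}\cdots\xi_{l_p}$. Hence $\alpha(f)$ has no terms
of length less than $N$.

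Let $J$ be the annihilator of the module $\mathcal U_0\oplus\bigoplus_AM_A$ in
the free algebra on the $\Delta_l$. Its codimension is at most
$1+\sum_A\bigl(|A|(|A|-1)\bigr)^2\le c$, where $c=2^nn^4$. Modulo $J$, the span
of the monomials of length at most $p$ grows strictly with $p$ until it is
everything. So every monomial $w$ of length $c$ is congruent modulo $J$ to a
combination $w'$ of shorter ones. Also $J\mathcal U_p\subset\mathcal U_{p-1}$
and $J\mathcal U_0=0$, so any product $(w_0-w_0')\cdots(w_d-w_d')$ annihilates
$\mathcal U_d$. Thus a monomial of length $N=c(d+1)$ acts on $\mathcal U_d$ as
a combination of shorter ones. By induction, every monomial acts as a
combination of monomials of length less than $N$. It follows that
$\alpha(f)=0$, and by Theorem 3, $f=0$ in $Q_n$.

Finally, the ring defined by (\ref{rel}) over $\mathbb Z$ is spanned by the
admissible words (Lemma 2), and these are independent over $\mathbb Q$. So $f$
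is zero in that ring as well. \qed

\head{Remark} For $n\ge2$ the order of the triangular test matrices must grow
at least linearly with $d$. Indeed, $(z_1z_2-z_2z_1)^N$ has degree $2N$ and is
nonzero in $Q_n$, but it vanishes on upper triangular matrices of order $N$.

\sect{7} The symmetric group $S_n$ acts on $F$ by permuting the $x_i$. By
Lemma 1, $\sigma(\Lambda_j(A))=\Lambda_j(\sigma A)$, so $S_n$ permutes the
admissible words. In the next theorem $y_m=x_{[m-1],m}$.

\stmt{Theorem 5}{Let $G$ be a subgroup of $S_n$.

{\rm(a)} The sums over the $G$-orbits of admissible words form a basis of the
algebra of all $G$-invariant elements of $F$ which are polynomials in the
pseudo-roots. The Hilbert series of this algebra is
\begin{equation}\label{hilb}
\frac1{|G|}\sum_{\sigma\in G}\
\frac{1-\tau}{1-\tau\prod_{\gamma}(2-\tau^{|\gamma|})}\,,
\end{equation}
where $\gamma$ runs over the cycles of $\sigma$, including those of length one.

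{\rm(b)} A polynomial in $y_1,\dots,y_n$ is $G$-invariant if and only if it is
a polynomial in the elements $\Lambda_j([m])$ for which $G$ preserves $[m]$.}

{\it Proof.} (a) The first assertion holds because the admissible words are
independent in $F$ and are permuted by $G$. By Burnside's lemma, the series is
the average over $\sigma\in G$ of the generating functions $H_\sigma(\tau)$ of
the admissible words fixed by $\sigma$. These are the admissible words whose
sets are $\sigma$-stable.

By inclusion and exclusion, $H_\sigma^{-1}$ is the sum of
$(-1)^s\tau^{\deg u}$ over the words $u$ of all lengths $s\ge0$ which have
$\sigma$-stable sets and in which every two consecutive letters are linked.
Such a word of length $s\ge1$ is determined by a chain
$A=A_1\supsetneq\dots\supsetneq A_s=B$ and an integer $1\le j_s\le|B|$. Its
degree is $|A|-|B|+j_s$. Let $\mu$ be the M\"obius function of the lattice of
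$\sigma$-stable sets. Summing over chains gives
\[
H_\sigma^{-1}=1-\frac{\tau}{1-\tau}\sum_{B\subset A}\mu(B,A)
\bigl(\tau^{|A|-|B|}-\tau^{|A|}\bigr).
\]
This lattice is the Boolean lattice of sets of cycles of $\sigma$, so the last
sum equals $\prod_\gamma(2-\tau^{|\gamma|})-1$. Formula (\ref{hilb}) follows.

(b) The $y_m$ generate the same algebra as the $\Lambda_j([m])$. By the
Corollary, an element of this algebra is a combination of admissible words
whose sets are initial segments $[m]$. If the element is invariant, $G$
permutes the words which occur in it. So for each set $[m]$ in these words
and each $\sigma\in G$, the set $\sigma[m]$ is an initial segment, that is,
$\sigma[m]=[m]$. The converse is clear. \qed

For $G=S_n$, part (b) is Wilson's theorem [17]. It also shows that a polynomial
in $y_1,\dots,y_n$ is symmetric as soon as it is invariant under the single
transposition of $x_1$ and $x_n$. For the abstract algebra $Q_n$, closely
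related results were known: the intersections of the subalgebras attached to
orderings are described in [11], and the graded traces are computed in [4].
Theorem 2 is what turns such results into statements about functions of the
roots.

\sect{8} Etingof, Gelfand and Retakh [5] extended Theorem 1 to differential
operators. Their formulas are complete as well.

Let $R$ be a ring with a derivation $\delta$, and let $R[\partial]$ be the
ring of operators with $\partial a=a\partial+\delta(a)$. The relations
(\ref{rel}) are replaced by
\begin{equation}\label{drel}
(\partial-f_{A\cup i,j})(\partial-f_{A,i})=(\partial-f_{A\cup j,i})(\partial-f_{A,j}).
\end{equation}
They say that $f_{A\cup i,j}+f_{A,i}$ and
$f_{A\cup i,j}f_{A,i}-\delta(f_{A,i})$ are symmetric in $i,j$. Let
$Q_n^\delta$ be the differential $k$-algebra generated by symbols $f_{A,i}$
subject to (\ref{drel}).

For $x\in R$ put $x^{[0]}=1$ and $x^{[p+1]}=\delta(x^{[p]})+x^{[p]}x$. An
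operator $\sum b_p\partial^p$ is divisible by $\partial-x$ exactly when
$\sum b_px^{[p]}=0$. Suppose that all the matrices
$V^\delta_A=(x_i^{[p]})_{0\le p<|A|,\ i\in A}$ are invertible. The proof of
Lemma 1, with $V_A^\delta$ in place of $V_A$, shows that (\ref{drel}) has
exactly one solution with $f_{\emptyset,i}=x_i$. This solution lies in the
subring generated by the $x_i^{[p]}$ and the entries of the inverse matrices.

Let $K$ be the free algebra on the symbols $\delta^px_i$, $p\ge0$, and let
$F^\delta$ be its universal field of fractions, with $\delta$ extended to it.

\stmt{Theorem 6}{The matrices $V^\delta_A$ are invertible over $F^\delta$, and
the resulting homomorphism $Q_n^\delta\to F^\delta$ is injective.}

{\it Proof.} Suppose that $\delta=[u,\,\cdot\,]$ is inner, and let $f=z+u$,
$f'=z'+u$. Then
\[
f'+f=z'+z+2u,\qquad f'f-\delta(f)=z'z+(z'+z)u+u^2 .
\]
So the elements $z_{A,i}+u$ satisfy (\ref{drel}) if and only if the $z_{A,i}$
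form a Vieta system. This gives two homomorphisms
\[
Q_n^\delta\stackrel{\iota}{\longrightarrow}Q_n*k[u]\longrightarrow Q_n^\delta[\partial],
\]
where $*$ is the free product. The first sends $f_{A,i}$ to $z_{A,i}+u$. The
second sends $z_{A,i}$ to $f_{A,i}-\partial$ and $u$ to $\partial$. Their
composition is the inclusion, so $\iota$ is injective.

Choose $k'$, $\lambda_i$ and $S$ as in the proof of Theorem 2, and let
$S'=k'\langle\!\langle\xi_1,\dots,\xi_n,u\rangle\!\rangle$ with
$\delta=[u,\,\cdot\,]$. The algebra $Q_n*k[u]$ is the direct sum of the spaces
$Q_n^{\otimes(s+1)}$, $s\ge0$, by means of
$q_0\otimes\dots\otimes q_s\mapsto q_0uq_1\cdots uq_s$. The same formula embeds
$S^{\otimes(s+1)}$ (tensor product over $k'$) in the series of degree $s$ in
$u$. Hence, by Theorem 3, $\alpha$ extends to an embedding $Q_n*k[u]\to S'$.
We obtain an embedding of differential algebras
\[
\psi:Q_n^\delta\to S',\qquad \psi(f_{\emptyset,i})=\lambda_i+\xi_i+u .
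\]

Now let $\varphi:K\to S'$ be the differential homomorphism with
$\varphi(x_i)=\lambda_i+\xi_i+u$. The constant term of $\varphi(x_i^{[p]})$ is
$\lambda_i^p$, so the matrices $\varphi(V^\delta_A)$ are invertible. By (S),
the $V^\delta_A$ are invertible over $F^\delta$, and $\varphi$ extends to the
subring $K'$ generated by $K$ and the entries of their inverses. The formula
$\delta(V^{-1})=-V^{-1}\delta(V)V^{-1}$ shows that $K'$ is stable under
$\delta$ and that $\varphi$ commutes with $\delta$ on $K'$. Since the solution
of (\ref{drel}) in $S'$ with the given $f_{\emptyset,i}$ is unique, the
composition $Q_n^\delta\to K'\to S'$ is $\psi$. Therefore
$Q_n^\delta\to K'\subset F^\delta$ is injective. \qed

\end{document}
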